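# The small energy scale of spin fluctuations in the Hubbard model at all couplings.

Claude

*Autonomous unpublished manuscript*

**Abstract.** The existence of a small magnetic energy scale is proved for the half-filled Hubbard model on the square lattice, for every repulsion $U$ and without any decoupling approximation. The expansion of the magnetization in a staggered field breaks down at a field no larger than $\pi T$, a bound attained at $U=0$. The nonlinear staggered susceptibility grows at least as $1/T$. As $T\to0$, spin correlations cannot decay with a power of the space-time distance larger than four. They bound the charge and bond correlations, and the first excited level at fixed filling contains a triplet. A spin gap is thereby excluded at weak, intermediate and strong coupling.

&nbsp;

Vilk, Chen and Tremblay [1] argued that a small magnetic energy scale arises in the two-dimensional Hubbard model without fine tuning of $U$. Their self-consistent theory rests on an *ansatz* for the spin vertex and fails at large $U$. Its later refinements [2] are also approximate. Simulations at half filling support the conclusion [3], but exact results are scarce. The Mermin-Wagner theorem bounds correlations only from above [4]. The Lieb-Schultz-Mattis theorem [5,6] provides low-lying states, but these could be singlets, as in a valence-bond solid or a gapped spin liquid. The strongest result is that of Mishra and Senthilkumar [7], who used the theorem of Chadha *et al.* [8] to prove ground-state Néel order above a threshold in $U/t$. Their proof gives no practical value for that threshold. To our knowledge, no theorem excludes a spin gap at any specified coupling, such as $U=4t$ or $8t$.

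In this letter, we establish the small energy scale at half filling for *all* $U$. The starting point is the Lee-Yang theorem for fermions of Rayudu, Misawa, Zhao and Takahashi [9]. We show that the Lee-Yang zeros of the interacting model behave like one-particle levels: a perturbation moves them by no more than its one-particle norm, whatever the volume. A symmetry then forces some of them close to the origin. The strategy is modeled on the eigenvalue bounds of Vafa and Witten [10]. It does not yield the exponential growth of the correlation length predicted in Ref. [1], and it does not cover doping.

We first state and derive the bounds at finite temperature, then turn to correlation functions and to $T=0$, and finally compare with solvable limits. On an $L\times L$ torus, with $L$ even and $N=L^2$, let

$$H=-t\sum_{\langle xy\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})+U\sum_x(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12),\qquad U\ge0 .\tag{1}$$

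Put $\eta_x=(-1)^{x_1+x_2}$, $M_x=\eta_x(n_{x\uparrow}-n_{x\downarrow})$, $M=\sum_xM_x$ and $\beta=1/T$. The function $Z(h)={\rm Tr}\,e^{-\beta(H-hM)}$ is even and of exponential type. Its zeros $h=i\lambda$ are imaginary [9], as will be rederived below. Hadamard factorization gives, as for classical ferromagnets [11],

$$m(h)\equiv\frac{\langle M\rangle}{N}=\frac TN\sum_\lambda\frac{h}{h^2+\lambda^2}=\chi h-\chi_3h^3+\dots,\qquad \chi_3=\frac TN\sum_\lambda\lambda^{-4}.\tag{2}$$

Sums run over zeros of both signs, with multiplicity. Since the free energy has a thermodynamic limit, so does the density of zeros, and the limiting $m(h)$ is singular on its support. Let $h_*$ be the distance from the origin to that support. It is the radius of convergence of the expansion about linear response.

This scale is related to the one used in Ref. [1], which is $\delta U=2/\chi$. Indeed (2) gives $1\ge m(h_*)\ge\chi h_*/2$, so that $h_*\le\delta U$.

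Let $C(x,\tau)=\langle M_x(\tau)M_0\rangle$ at $h=0$. We shall prove that, for all $U\ge0$ and $T>0$,

$$h_*\le\pi T,\tag{3}$$

and that, for $L\ge1200(1+t/T)$,

$$\Big[\sum_x\int_0^\beta d\tau\,C(x,\tau)^{2/3}\Big]^3\ \ge\ \chi_3\ \ge\ \frac{c}{T(t+T)^2}.\tag{4}$$

The constant is independent of $U$. One may take $c=7\times10^{-10}$, which we have not tried to optimize.

We need the Lee-Yang theorem for time-dependent matrix fields. Label orbitals by $i=(x,\sigma)$ with $\sigma=\pm1$, and let $\varepsilon$ be the diagonal matrix with entries $\eta_x\sigma$. For any matrix $X$, write ${\rm Re}\,X=(X+X^\dagger)/2$ and

$$Q(X)=\sum_{ij}c_i^\dagger(\varepsilon X)_{ij}c_j-\tfrac12{\rm tr}\,\varepsilon X .$$

If $P_x$ projects on site $x$, then $M_x=Q(P_x)=s_{x\uparrow}+s_{x\downarrow}$, where $s_i=\varepsilon_i(n_i-\frac12)$. The hopping matrix anticommutes with $\varepsilon$, so the kinetic energy is $-Q(A)$ with $A^\dagger=-A$ and $\|A\|\le4t$. Thus $Z(h)$ is the case $X=A+h$ of

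$$Z[X]={\rm Tr}\;{\cal T}\exp\int_0^\beta d\tau\Big[Q(X(\tau))+U(\tau)\sum_xs_{x\uparrow}s_{x\downarrow}\Big],$$

where $X(\tau)$ and $U(\tau)\ge0$ are piecewise continuous. The basic property is

$${\rm Re}\,X(\tau)\ge\delta>0\quad\Longrightarrow\quad Z[X]\ne0,\qquad{\rm Re}\,\langle Q(Y)\rangle\ge0\ \text{ for all }Y\ge0 .\tag{5}$$

Here $Q(Y)$ is inserted at any time. Moreover, the trace stays nonzero when finitely many factors $1+zQ(Y)$, with $Y\ge0$ and ${\rm Re}\,z>0$, are inserted. Replacing $\varepsilon$ by $-\varepsilon$ gives the same statements with the signs of all real parts reversed.

To prove this, first take $U=0$ and insertions of rank one, $Y=vv^\dagger$. By the usual free-fermion formula, the trace is a nonzero multiple of the determinant of the linear problem

$$\dot\psi=\varepsilon X\psi,\qquad\psi_+-\psi_-=z\,\varepsilon vv^\dagger\psi_m,\qquad\psi(\beta)=-\psi(0).$$

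The middle equation holds at each insertion, with $\psi_\pm$ the values on either side and $\psi_m$ their mean. The determinant identity is polynomial in $z$, so it also holds where the jump cannot be solved for $\psi_+$. The quantity $\psi^\dagger\varepsilon\psi$ grows at the rate $2\psi^\dagger({\rm Re}X)\psi$ and jumps by $2\,{\rm Re}\,z\,|v^\dagger\psi_m|^2$. It must return to its initial value. Hence $\psi=0$, and the determinant does not vanish.

The interaction is added by the method of Lieb and Sokal [12]. With an inserted pair $(1+zs_{x\uparrow})(1+z's_{x\downarrow})$, the trace has the form

$$F(z,z')=p_0+p_1z+p_2z'+p_3zz' .\tag{6}$$

Adding $g\,s_{x\uparrow}s_{x\downarrow}$ to the pair, with $g\ge0$, changes $F$ into $F+gp_3$. If $p_3\neq0$, this equals $F(z,z'+g/(z+p_2/p_3))$. By Hurwitz's theorem, $p_2+p_3z=\lim_{z'\to\infty}F/z'$ has no zero for ${\rm Re}\,z>0$, so ${\rm Re}(p_2/p_3)\ge0$. The shifted argument thus stays in the right half-plane, and no zero is created.

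Do this at every site and time step $\Delta\tau$, with $g=U\Delta\tau$ and $z=z'=\Delta\tau^2$, and let $\Delta\tau\to0$. The admissible fields and insertion variables form a convex set. The limit is not identically zero on it, because it is positive at $X=1$ when the insertions are removed. By Hurwitz's theorem it vanishes nowhere. Next, $1+z\langle Q(vv^\dagger)\rangle\ne0$ for all ${\rm Re}\,z>0$ means that ${\rm Re}\langle Q(vv^\dagger)\rangle\ge0$. Summing over $v$ gives (5), and therefore $1+z\langle Q(Y)\rangle\neq0$. Repeating this last step adds insertions of any rank, one at a time.

We can now control the motion of the zeros. Let $X_0(\tau)$ and $X_1(\tau)$ be anti-Hermitian, with $\|X_1-X_0\|\le b$ at all times. Then the zeros of $Z[X_0+h]$ and $Z[X_1+h]$ are imaginary and can be paired so that

$$|\lambda^{(1)}-\lambda^{(0)}|\le b .\tag{7}$$

Indeed, by (5) the entire function $Z[X_0+\rho(X_1-X_0)+h]$ can vanish only if $|{\rm Re}\,h|\le b\,|{\rm Im}\,\rho|$. Near a real $\rho_0$, each moving zero has a Puiseux expansion $h=i\lambda+d\,(\rho-\rho_0)^\nu+\dots$. The constraint forces $\nu\ge1$, and $|d|\le b$ if $\nu=1$. As $\rho$ goes from 0 to 1, the zeros therefore move along the axis with speed at most $b$. This is the analogue of Weyl's inequality, familiar for hyperbolic polynomials [13]. Neither $U$ nor $N$ enters.

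The perturbation we use is a twist of the up spins,

$$Z_\theta(h)={\rm Tr}\,R\,e^{-\beta(H-hM)},\qquad R=e^{i\Theta},\qquad\Theta=\sum_x\theta_x(n_{x\uparrow}-\tfrac12).$$

Differentiating $e^{i\tau T\Theta}e^{-\tau(H-hM)}$ with respect to $\tau$ shows that $Z_\theta(h)=Z[X_\theta+h]$. The field $X_\theta$ consists of the diagonal term $iT\eta_x\theta_x$ for up spins, and of $A$ with up-spin hoppings multiplied by $e^{i\tau T(\theta_x-\theta_y)}$. It is anti-Hermitian, and

$$\|X_\theta-A\|\le T\max_x|\theta_x|+4t\max_{\langle xy\rangle}|\theta_x-\theta_y| .\tag{8}$$

A suitable twist puts a zero exactly at the origin. Let $\Lambda(\ell,W)$ be the square lattice with $u=x_1+x_2$ taken modulo an even number $\ell$, and $x_2$ modulo $W$. It is bipartite, and $\Lambda(L,L)$ is the ordinary torus. Take $W$ *odd*, as in the Lieb-Schultz-Mattis argument, and $\theta_x=2\pi u/\ell$ with $-\ell/2<u\le\ell/2$.

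The unitary map $c_{x\sigma}\to\eta_xc^\dagger_{-x,\sigma}$ preserves $H$ and replaces $\theta_x$ by $-\theta_{-x}$. This changes nothing except on the $W$ sites with $u=\ell/2$, where $\pi$ becomes $-\pi$. Each of them contributes a factor $e^{-2\pi i(n_{x\uparrow}-1/2)}=-1$. Hence $R\to-R$, and

$$Z_\theta(0)=0\qquad\text{on }\Lambda(\ell,W).\tag{9}$$

This twist winds around the torus, so the right side of (8) is not small for it. We shall transfer the zero to a twist without winding, by showing that the density of zeros is a local quantity. The use of analyticity to obtain locality goes back to Penrose and Lebowitz [14].

For any twist, let $m_x(h)=T\,\partial\ln Z_\theta/\partial h_x$, where $h_x$ is the field at $x$ and the derivative is taken at uniform field $h$. By (5), ${\rm Re}\,m_x$ is nonnegative for ${\rm Re}\,h>0$ and nonpositive for ${\rm Re}\,h<0$. Set

$$h=h_0\frac{1-w}{1+w},\qquad h_0=48(t+T).$$

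The Herglotz representation in $|w|<1$ reads

$$m_x=i\,{\rm Im}\,m_x(h_0)+\int\frac{1+we^{i\phi}}{1-we^{i\phi}}\,d\mu_x(\phi),\qquad\mu_x\ge0 .\tag{10}$$

Apart from a possible mass at $\phi=\pi$, the measure $\mu_x$ is carried by the zeros $\lambda=h_0\tan(\phi/2)$ of $Z_\theta$. Since $\sum_xm_x=T\partial_h\ln Z_\theta$, each zero has weight $(T/h_0)\cos^2(\phi/2)$ in $\sum_x\mu_x$.

Now replace $t$ by $\kappa t$ in $H$, with $\kappa$ complex. For $|w|\le\frac12$ we have ${\rm Re}\,h\ge16(t+T)$. By (5), $m_x$ is then analytic with nonnegative real part in $|\kappa|<4$. At $\kappa=0$,

$$m_x=\frac{\sinh(\beta h+i\eta_x\theta_x/2)}{\cosh(\beta h+i\eta_x\theta_x/2)+e^{-\beta U/2}\cos(\theta_x/2)},$$

whose modulus is less than 2. Carathéodory's inequality therefore bounds the coefficient of $\kappa^j$ by $4^{1-j}$. By the linked-cluster theorem, that coefficient depends only on the lattice and on the phases $e^{i\theta_y}$ within $j$ steps of $x$.

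Suppose that sites $x$ and $x'$ of two systems have identical surroundings, including these phases, at distances less than $2k$. Summing the orders $j\ge2k$ at $\kappa=1$ gives $|m_x-m_{x'}|\le11\cdot4^{-2k}$ for $|w|\le\frac12$. By Cauchy's estimate and (10), the $j$th Fourier coefficients of $\mu_x$ and $\mu_{x'}$ differ by at most $11\cdot2^{|j|}4^{-2k}$. The test function

$$f(\phi)=\cos^2\frac\phi2\left[\frac{\sin(k\phi/2)}{k\sin(\phi/2)}\right]^4$$

is a nonnegative trigonometric polynomial of degree $2k-1$ that vanishes at $\pi$. Its Fourier coefficients are nonnegative and sum to $f(0)=1$. Consequently

$$\Big|\int f\,d\mu_x-\int f\,d\mu_{x'}\Big|\le11\cdot4^{-k}.\tag{11}$$

Choose integers $k\ge1$ and $p\ge2$, and set $\ell=4pk$ and $W=4k+1$. By (9), the sum of $\int f\,d\mu_{x'}$ over $\Lambda(\ell,W)$ is at least $T/h_0$.

On the ordinary torus, let $\theta$ be a triangular wave in $u$ with slopes $\pm2\pi/\ell$. In one period it falls from 0 to $-\pi(1+1/p)$, rises to $\pi(1+1/p)$, and returns to 0. The period is $8(p+1)k$, which we require to be at most $L$. Use as many full periods as fit, at least $L/[16(p+1)k]$, and put $\theta=0$ elsewhere.

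Each rising stretch contains $\ell$ diagonals of $L$ sites with $-\pi<\theta\le\pi$. They are at least $2k$ steps from the turning points, so (11) compares them with the $\ell$ diagonals of $\Lambda(\ell,W)$. Each stretch thus contributes at least

$$\frac LW\Big[\frac T{h_0}-11\,\ell W4^{-k}\Big]$$

to $\sum_x\int f\,d\mu_x$, and all other sites contribute nonnegative amounts. The bracket is at least $T/2h_0$ when

$$440\,pk^2h_0\le4^kT.\tag{12}$$

On the other hand, $f\cos^2(\phi/2)\le\min(1,a^4/\lambda^4)$ with $a=h_0/k$. The triangular wave does not wind, so we can remove it by (7) and (8). Using $32(p+1)kW\le240pk^2$, we obtain for the zeros of the *untwisted* model

$$\frac1N\sum_\lambda\min\Big\{1,\frac{a^4}{(|\lambda|-b)_+^4}\Big\}\ge\frac1{240\,pk^2},\qquad b=\pi T\Big(1+\frac1p\Big)+\frac{2\pi t}{pk},\tag{13}$$

where the minimum is 1 for $|\lambda|\le b$.

The small energy scale follows directly. Fix any $\gamma>\pi T$, and choose $p$ so large that $b<\gamma$ already at $k=1$. For $|\lambda|>\gamma$, the summand in (13) is at most a constant times $k^{-4}/(\gamma^2+\lambda^2)$. Because $m(\gamma)\le1$, Eq. (2) shows that these zeros contribute $O(k^{-4})$, uniformly in $U$ and $L$. For large $k$, condition (12) holds and this contribution is less than half the right side of (13). The number of zeros per site with $|\lambda|\le\gamma$ is therefore bounded away from zero as $L\to\infty$. This proves (3).

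For the nonlinear susceptibility, take $p=2$ and $k=\lceil h_0/T\rceil$. Then $48\le k\le49(1+t/T)$, condition (12) holds, and the period fits in the stated $L$. Also $a\le T$ and $b\le4.8\,T$. The summand in (13) never exceeds $(a+b)^4/\lambda^4$, so

$$\chi_3\ge\frac{T}{480\,k^2\,(5.8\,T)^4}.$$

This gives the second inequality in (4).

We now turn to correlation functions at $h=0$. We use the following form of the Rayleigh inequality [15]. If the polynomial (6) has no zero for ${\rm Re}\,z,{\rm Re}\,z'>0$, with $p_0\neq0$ real and $p_1,p_2$ imaginary, then

$$p_0p_3-p_1p_2\ge0 .\tag{14}$$

To see this, write $p_0F/zz'=(p_0/z+p_1)(p_0/z'+p_2)+p_0p_3-p_1p_2$. The product takes every value outside $(-\infty,0]$.

Letting $h\to0$ from both sides in (5) shows that $\langle Q(Y)\rangle$ is imaginary. By Hurwitz's theorem, averages of products of factors $1+zQ(Y)$ remain nonzero in this limit. Equation (14) then says that the connected correlation $\langle Q(Y)(\tau);Q(Y')\rangle$ is nonnegative for $Y,Y'\ge0$. In particular $C\ge0$.

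Let $B,B'$ be Hermitian matrices of norm at most 1, supported on sets of sites $S,S'$ with projectors $P_S,P_{S'}$. Taking $Y=P_S\pm B$ and $Y'=P_{S'}\pm B'$, and adding the inequalities in pairs, gives

$$|\langle Q(B)(\tau);Q(B')\rangle|\le\sum_{x\in S,\,y\in S'}C(x-y,\tau).\tag{15}$$

The charge $n_x-1$, the bond kinetic energy and the bond current are all multiples of such operators. None of them can therefore have long-range order without Néel order. Related inequalities in the spin channel appear in Refs. [7,16].

For four space-time points, spin reversal gives

$$\Big\langle{\cal T}\prod_{j=1}^4\big(1+z_jM_{x_j}(\tau_j)\big)\Big\rangle=1+\sum_{i<j}C_{ij}z_iz_j+C_{1234}z_1z_2z_3z_4 .$$

This real polynomial has no zero at positive $z_j$, so $C_{1234}\ge0$. Put $z_3=iy_3$ and $z_4=iy_4$, and apply (14) to $z_1,z_2$:

$$(1-C_{34}y_3y_4)(C_{12}-C_{1234}y_3y_4)+(C_{13}y_3+C_{14}y_4)(C_{23}y_3+C_{24}y_4)\ge0 .$$

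Let $r_1,r_2,r_3$ be the square roots of $C_{12}C_{34}$, $C_{13}C_{24}$ and $C_{14}C_{23}$. Dividing by $y_3y_4$ and minimizing over $y_3,y_4>0$ yields $(\sqrt{C_{1234}}-r_1)^2\le(r_2+r_3)^2$. The same holds with the $r_j$ permuted. It follows that

$$C_{1234}-r_1^2-r_2^2-r_3^2\ge-2(r_1r_2+r_1r_3+r_2r_3).\tag{16}$$

Indeed, if the $r_j$ satisfy the triangle inequalities, (16) follows from $C_{1234}\ge0$. If instead $r_1>r_2+r_3$, say, it follows by squaring $\sqrt{C_{1234}}\ge r_1-r_2-r_3$.

Summed and integrated over three of the points, the left side of (16) is $-6\chi_3$. Each product $r_ir_j$ becomes a closed loop of four factors $\sqrt C$. Young's convolution inequality then gives

$$\chi_3\le\|\sqrt C*\sqrt C\|_2^2\le\|\sqrt C\|_{4/3}^4,$$

which completes the proof of (4).

Suppose now that $C(x,\tau)\le K(1+|x|+t\tau)^{-\alpha}$ for $0\le\tau\le\beta/2$, with $K$ independent of $L$ and $T$. If $\alpha>4$, the bracket in (4) would be $o(\beta^{1/3})$, which is a contradiction. No such bound holds at any $U$. In particular, the spin correlation length and correlation time cannot both remain bounded as $T\to0$.

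We next consider the spectrum at $T=0$, for $U>0$, on any of the tori $\Lambda(\ell,W)$, with $N=\ell W$. By Lieb's theorem [17], the half-filled ground state $|0\rangle$ is a unique singlet. Call its energy $E_0$, and let $E_0+\Delta_s$ be the lowest half-filled energy with nonzero spin. Spin-reflection positivity [17,18] (see also the proof of Lemma 2.2 in Ref. [7]) gives, for the lowest energies at fixed particle numbers,

$$2E(N_\uparrow,N_\downarrow)\ge E(N_\uparrow,N-N_\uparrow)+E(N-N_\downarrow,N_\downarrow).$$

Every state outside the sector $N_\uparrow=N_\downarrow=N/2$ thus lies at least $\Delta_s/2$ above $E_0$. This known argument says nothing about singlets inside the sector. Let $\Pi$ project on the first excited level of the sector, at energy $E_0+\Delta$. We show that

$$\Pi M|0\rangle\neq0 .\tag{17}$$

Since $M|0\rangle$ is a triplet, this means $\Delta=\Delta_s$: *no excited singlet lies below the lowest triplet.* Simon obtained an analogous statement for ferromagnetic scalar fields [19].

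Let $X,X',Y$ be diagonal in spin, with $Y\ge0$, ${\rm Re}\,X>0$, ${\rm Re}\,X'=0$, and $X,X'$ small. Write $O=e^{Q(X)}$ and $O'=e^{Q(X')}$. These operators are generated by time intervals on which $U(\tau)=0$. Apply (5) with an added field $h\to0^+$, and then let $\beta\to\infty$:

$${\rm Re}\,\frac{\langle0|Q(Y)O'e^{-\tau(H-E_0)}O|0\rangle}{\langle0|O'e^{-\tau(H-E_0)}O|0\rangle}\ge0 .$$

For large $\tau$ the ratio is $q+e^{-\tau\Delta}G(X)+o(e^{-\tau\Delta})$, where

$$q=\frac{\langle0|Q(Y)O'|0\rangle}{\langle0|O'|0\rangle},\qquad G(X)=\frac{\langle0|(Q(Y)-q)\,O'\,\Pi\,O|0\rangle}{\langle0|O'|0\rangle\langle0|O|0\rangle}.$$

Both signs of (5) apply to $q$, so $q$ is imaginary and ${\rm Re}\,G\ge0$.

Assume that (17) fails. Then $G=O(h^2)$ for $X=h\cdot1$. An analytic function with a multiple zero at the origin cannot have nonnegative real part on a half-disk unless it vanishes identically. Thus ${\rm Re}\,G$ attains its minimum at an interior point, and $G=0$ for all $X$. The spin-diagonal bilinears act irreducibly on the sector, so the vectors $O|0\rangle$ span it. Hence $\langle0|(Q(Y)-q)O'\Pi=0$, and by linearity this holds for every spin-diagonal $Y$.

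Taking $Y=X'$ shows that $\langle0|O'\Pi/\langle0|O'|0\rangle$ is constant along each ray from $X'=0$, where it vanishes. So $\langle0|O'\Pi=0$ for small anti-Hermitian $X'$, and by analyticity for all spin-diagonal $X'$. Irreducibility then gives $\Pi=0$, a contradiction. This proves (17).

The gap of $H$ in the whole Fock space is therefore at least $\Delta_s/2$. We now use the Lieb-Schultz-Mattis theorem in the form proved by Bachmann *et al.* [6]. It applies to a finite-range, charge-conserving Hamiltonian of spins or fermions on growing tori, with a unique ground state and a gap bounded away from zero. It states that the mean charge carried across a cut by a translation symmetry is an integer, up to errors that vanish with the size.

On the tilted squares $\Lambda(2W,W)$ with $W$ odd, take $N_\uparrow$ as the charge. A unit translation carries the charge of one diagonal, $W/2$, which is not an integer. Thus, on these tori,

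$$\lim_{W\to\infty}\Delta_s=0\qquad\text{for every }U>0.\tag{18}$$

Finally, we compare with solvable limits and earlier results. At $U=0$ the zeros satisfy $\lambda^2=\omega_n^2+e_{\vec q}^{\,2}$, where $\omega_n$ are the fermionic Matsubara frequencies and $e_{\vec q}$ the band energies. Hence $h_*=\pi T$, and the constant in (3) cannot be lowered. At $t=0$ one finds $h_*=T\arccos(-e^{-\beta U/2})$, which falls from $\pi T$ to $\pi T/2$ as the local moment forms. For a bilayer, each diagonal has an even number of sites and (9) is lost. This is as it should be, since strongly coupled layers have a spin gap.

Above the threshold of Ref. [7], Néel order is a stronger statement about the ground state than the absence of a spin gap. The present results need no threshold, and (3) holds at every temperature. For $U>0$, the theory of Ref. [1] predicts an exponentially small $\delta U$, which would make $h_*$ exponentially small too. That law remains unproved, as does the divergence of the linear susceptibility at general $U$.

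In conclusion, the half-filled square-lattice Hubbard model has a magnetic energy scale no larger than $\pi T$ at every repulsive coupling, and it has no spin gap. Its spin fluctuations bound those of the charge and of the bonds, and they reach the first excited level. A small scale that requires no tuning of $U$, first obtained from a self-consistent approximation, is thus an exact property of the model at half filling.

&nbsp;

[1] Y. M. Vilk, L. Chen and A.-M. S. Tremblay, Phys. Rev. B **49**, 13267 (1994).

[2] Y. M. Vilk and A.-M. S. Tremblay, J. Phys. I (France) **7**, 1309 (1997); C. Gauvin-Ndiaye, C. Lahaie, Y. M. Vilk and A.-M. S. Tremblay, Phys. Rev. B **108**, 075144 (2023).

[3] S. R. White *et al.*, Phys. Rev. B **40**, 506 (1989); T. Schäfer *et al.*, Phys. Rev. X **11**, 011058 (2021).

[4] T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).

[5] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961); M. Oshikawa, Phys. Rev. Lett. **84**, 1535 (2000); M. B. Hastings, Phys. Rev. B **69**, 104431 (2004).

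[6] S. Bachmann, A. Bols, W. De Roeck and M. Fraas, Commun. Math. Phys. **375**, 1249 (2020).

[7] A. Mishra and A. Senthilkumar, arXiv:2612.23527.

[8] N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer and E. Khalaf, arXiv:2611.03241.

[9] C. Rayudu, T. Misawa, A. Zhao and J. Takahashi, arXiv:2609.23942.

[10] C. Vafa and E. Witten, Commun. Math. Phys. **95**, 257 (1984).

[11] C. M. Newman, Commun. Math. Phys. **41**, 1 (1975).

[12] E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981).

[13] L. Gårding, J. Math. Mech. **8**, 957 (1959).

[14] O. Penrose and J. L. Lebowitz, Commun. Math. Phys. **39**, 165 (1974).

[15] P. Brändén, Adv. Math. **216**, 302 (2007).

[16] S.-Q. Shen, Z.-M. Qiu and G.-S. Tian, Phys. Rev. Lett. **72**, 1280 (1994).

[17] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[18] G.-S. Tian, Phys. Rev. B **58**, 7612 (1998).
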